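\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\LE}{\mathcal{LE}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sph}{\mathbf e}
\newcommand{\wt}{\widetilde}

\title[Even cables and a realization theorem]{Even cables and a realization theorem for real Seiberg--Witten Floer homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

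\begin{document}

\begin{abstract}
We show that the real Seiberg--Witten theory of knots in $S^3$ contains the ordinary Seiberg--Witten theory of a large class of homology spheres. If $Y$ is a graph manifold homology sphere, or any surgery on a link with denominators divisible by four, then its Floer homotopy type is $\Z_4$-locally equivalent to the real Floer homotopy type of a knot. For $1/8k$-surgeries on boundary links the knot can be chosen topologically slice. With links in place of knots, every spin rational homology sphere is realized up to suspension. The proof also gives a satellite formula for cables whose winding number is divisible by four, and it identifies the real Fr{\o}yshov invariant of the $(4,1)$-cable of $K$ with $-V_0(K)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal C$ be the smooth concordance group of knots in $S^3$. Konno, Miyazawa and Taniguchi \cite{KMT21,KMT24} assign to a knot $K$ a $\Z_4$-equivariant stable homotopy type $SWF_R(K)$, its \emph{real Floer homotopy type}. Passing to local equivalence classes gives a homomorphism
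\[
\mathcal C\longrightarrow \LE;\qquad [K]\longmapsto [SWF_R(K)]_{\loc},
\]
through which the invariants $\delta_R$, $\underline\delta_R$, $\overline\delta_R$ and $\kappa_R$ factor. The group $\LE$ has a second source of elements. For a $\Z_2$-homology $3$-sphere $Y$, one may restrict Manolescu's $\Pin(2)$-equivariant spectrum $SWF(Y)$ \cite{Man03,Man16} to $\Z_4=\langle j\rangle$. We write $[SWF(Y)]_{\loc}\in\LE$ for the resulting class. No involution of $Y$ enters its definition. This paper shows that classes of the second kind arise from knots.

We say that $Y$ is \emph{weakly $4$-congruent to $S^3$} if it is obtained by surgery on a link in $S^3$ with coefficients $q_i/p_i$ such that every $p_i$ is divisible by $4$. The link is arbitrary. The notion is due to Gilmer \cite{Gil07}, following Lackenby \cite{Lac96}. Such a manifold is a $\Z_2$-homology sphere.

\begin{thm}\label{thm:main}
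If $Y$ is weakly $4$-congruent to $S^3$, then there is a knot $K$ in $S^3$ with
\[
[SWF_R(K)]_{\loc}=[SWF(Y)]_{\loc}.
\]
The hypothesis holds for every graph manifold that is a $\Z_2$-homology sphere.
\end{thm}

\noindent Thus all Seifert fibered homology spheres, their splices, and all homology sphere links of normal surface singularities are realized. The proof also shows that the real local equivalence class of any knot in such a $Y$ is that of a knot in $S^3$; see Theorem~\ref{thm:general}.

For many $Y$, the knot can be made trivial in the topological concordance group.

\begin{thm}\label{thm:top}
Let $Y$ be obtained by surgery on a boundary link in $S^3$ with coefficients $1/(8k_i)$, where the $k_i$ are nonzero integers. Then there is a knot $K$ in $S^3$ with Alexander polynomial one such that $[SWF_R(K)]_{\loc}=[SWF(Y)]_{\loc}$. In particular, $K$ is topologically slice.
\end{thm}

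Both theorems come from a study of satellites. Miyazawa, Park and Taniguchi \cite{MPT25} proved that $SWF_R(P(K))\simeq SWF_R(K)\wedge SWF_R(P(U))$ when the pattern $P$ has odd winding number. They observed that this fails for even winding number, and left open what should replace it. For the following patterns, the answer involves the ordinary Floer homotopy type of a surgery on the companion. Here $K_{p,q}$ is the cable of $K$ with winding number $p$, and $T_{p,q}=U_{p,q}$.

\begin{thm}\label{thm:cable}
Let $K$ be a knot in $S^3$, let $p$ be a positive multiple of $4$, and let $q$ be coprime to $p$. Then
\[
[SWF_R(K_{p,q})]_{\loc}-[SWF_R(T_{p,q})]_{\loc}
=[SWF(S^3_{q/p}(K))]_{\loc}-[SWF(S^3_{q/p}(U))]_{\loc}.
\]
In particular, $[SWF_R(K_{p,\pm1})]_{\loc}=[SWF(S^3_{\pm1/p}(K))]_{\loc}$.
\end{thm}

\noindent As a consequence, the real Fr{\o}yshov invariant of a cable recovers the Heegaard Floer concordance invariant $V_0$ of its companion.

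\begin{cor}\label{cor:V0}
For every knot $K$ in $S^3$ and every $k\geq1$, we have $\delta_R(K_{4k,1})=-V_0(K)$.
\end{cor}

We also give a sample application of Theorem~\ref{thm:top}. For a knot $K$ of Arf invariant zero, let $\mathrm{sn}(K)$ be the least $n$ such that $K$ bounds a smooth null-homologous disk in $B^4\mathbin{\#}n(S^2\times S^2)$, and let $\mathrm{sn}^{\mathrm{Top}}(K)$ be the locally flat analogue. In \cite{KMT21,MPT25} the difference of the two is shown to be unbounded, using knots for which both numbers grow. In our examples the second one vanishes.

\begin{cor}\label{cor:sn}
There is a knot $K$ with Alexander polynomial one such that $\mathrm{sn}(2mK)\geq m$ and $\mathrm{sn}^{\mathrm{Top}}(2mK)=0$ for all $m\geq1$.
\end{cor}

The proofs construct spin cobordisms with an involution that acts trivially on rational homology. We begin with the observation, used in \cite[Section 4]{MPT25} for the zero-framed surgery, that a $2$-handle attached along the branch set creates no anti-invariant homology. By attaching such handles in both directions we can change the Dehn filling of any torus on which the double cover is nontrivial, and exchange branched fillings for unbranched ones. This turns a small unknot in $Y$ into a lens space summand. The reducible surgery on a cable then trades that summand, together with one surgery solid torus of $Y$, for a cable knot. When there are several surgery curves, each needs its own unknot, and creating these unknots does produce anti-invariant homology. The bands that fuse the cables into a single knot cancel exactly this homology.

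If we do not insist on a connected branch set, no hypothesis on $Y$ is needed.

\begin{thm}\label{thm:link}
For every spin rational homology $3$-sphere $(Y,\mathfrak s)$, there are a link $\Lambda$ in $S^3$ with nonzero determinant and a real spin structure $\mathfrak t$ on $\Sigma_2(\Lambda)$ such that $SWF_R(\Sigma_2(\Lambda),\mathfrak t)$ is locally equivalent to a formal suspension of $SWF(Y,\mathfrak s)$.
\end{thm}

We make two remarks. The first concerns earlier work. Ordinary Floer theory has already appeared in the real setting where the double cover is trivial over a $3$-manifold. Kang, Park and Taniguchi \cite{KPT26} apply real Seiberg--Witten theory to the homology handles $Y\mathbin{\#}(S^1\times S^2)$, and Kuhrman \cite{Kuh26} expresses Miyazawa's $2$-knot invariant as a Lefschetz number on the monopole Floer homology of a Seifert solid. Lemma~\ref{lem:unknot} below is of this kind. The new step is to pass from there to knots in $S^3$. Even cables of the figure-eight knot were studied by real Fr{\o}yshov inequalities in \cite{KPT24}. Lipshitz and Ozsv\'ath \cite{LO26} give bordered satellite formulas in real Heegaard Floer homology for patterns of even winding number.

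The second remark concerns what is not proved here. Our formulas are local equivalences, whereas the formula of \cite{MPT25} is a homotopy equivalence. We obtain no formula for general even patterns, or for cables with $p\equiv2\pmod 4$. We also do not know whether the hypothesis of Theorem~\ref{thm:main} can be removed.

\subsection*{Notation and conventions}
Manifolds are smooth, compact and oriented, and involutions preserve orientation. The unknot is $U$, and $nK$ is the connected sum of $n$ copies of $K$. The slope $q/p$ is $q\mu+p\lambda$, and $\Delta(a,b)$ is the distance between two slopes. If an involution acts on a space, then $H_*^{-}$ denotes the $(-1)$-eigenspace in rational homology and $\chi^-$ its Euler characteristic.

\section{Real spin structures on surgery traces}\label{sec:traces}

\subsection{Real spin manifolds}
A \emph{real spin manifold} is a spin $3$- or $4$-manifold $X$ with an involution $\tau$ that lifts to an automorphism $\wt\tau$ of the spin structure with $\wt\tau^2=-1$. The fixed set is then empty or of codimension two. The associated real structure on spinors is $I=j\circ\wt\tau$, as in \cite{KMT21,MPT25}. If $X$ is connected and the fixed set is nonempty and of codimension two, then every $\tau$-invariant spin structure admits such a lift \cite[Proposition 8.46]{AB68}.

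We describe a real spin $3$-manifold by its quotient $N$, the branch link $B\subset N$, and the character
\[
\ell\colon H_1(N\setminus B)\to\Z_2
\]
of the cover. A curve in $N\setminus B$ is \emph{odd} or \emph{even} according to its value under $\ell$. A knot $J$ in a $\Z_2$-homology sphere $Y$ has a unique double branched cover $\Sigma_2(Y,J)$. It is a $\Z_2$-homology sphere, and hence a real spin manifold.

\subsection{Admissible slopes}
Let $T\subset N\setminus B$ be a torus on which $\ell$ is nontrivial. Its preimage $\wt T$ is a torus on which $\tau$ acts as a translation. The preimage of an odd slope $a$ is a single curve $\wt a$. The preimage of an even slope $b$ consists of two parallel copies of a curve $\wt b$. Let
\[
Q\colon H_1(\wt T;\Z_2)\to\Z_2
\]
be the quadratic form of the induced spin structure. Thus $Q$ vanishes on an essential simple closed curve exactly when the spin structure extends over the corresponding Dehn filling. We call a slope on $T$ \emph{admissible} if $Q$ vanishes on its lift.

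\begin{lem}\label{lem:slopes}
Every odd slope is admissible. If $b$ and $b'$ are even slopes, then $Q(\wt b)=Q(\wt b')$ if and only if $\Delta(b,b')\equiv0\pmod4$.
\end{lem}

\begin{proof}
Let $a$ be odd, and let $y\in H^1(\wt T;\Z_2)$ be the difference between the given spin structure and the one defined by a translation-invariant framing. Then $Q(\wt a)=1+y(\wt a)$. The involution is the translation halfway along $\wt a$. Lifting this path of translations gives a lift of $\tau$ with square $(-1)^{y(\wt a)}$. Since $\wt\tau^2=-1$, we get $Q(\wt a)=0$.

If $b$ is even, then $\Delta(\wt a,\wt b)=\Delta(a,b)$ is odd. Hence for two even slopes the classes $\wt b,\wt b'\in H_1(\wt T;\Z_2)$ either agree or differ by $\wt a$, according as $\Delta(\wt b,\wt b')=\Delta(b,b')/2$ is even or odd. In the latter case $Q(\wt b')=Q(\wt b)+Q(\wt a)+1=Q(\wt b)+1$.
\end{proof}

Suppose now that $T$ bounds a tubular neighborhood of a component of $B$, or of an odd knot in $N\setminus B$. Its meridian is admissible. To \emph{refill} $T$ along an admissible slope, we perform Dehn surgery along that slope, and include the new core in the branch set if and only if the slope is odd. In the cover this is Dehn surgery along the lifted slope, and the involution and the spin structure both extend.

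\begin{prop}\label{prop:refill}
Let $X'$ be obtained from a real spin $3$-manifold $X$ by refilling. Then there is a real spin cobordism $W$ from $X$ to $X'$, built from invariant $2$-handles, such that
\[
H_*^-(W,X)=H_*^-(W,X')=0.
\]
The quotient $W/\tau$ is built from the same number of $2$-handles. This number is even if and only if the old and new slopes have the same parity. If the slopes have different parity and distance one, a single handle suffices.
\end{prop}

\begin{proof}
First let $a$ be odd and $b$ even and admissible, with $\Delta(a,b)=1$. Then $\Delta(\wt a,\wt b)=1$, so the two covers are related by a $2$-handle. The involution extends over the handle $D^2\times D^2$ as $(z,w)\mapsto(z,-w)$, where $S^1\times D^2$ covers the branched filling and $D^2\times S^1$ covers the unbranched one. The quotient is the trace of the surgery downstairs. The spin structure extends over the handle because $Q(\wt a)=Q(\wt b)=0$. The extension is unique, so it is invariant, and the lift $\wt\tau$ extends with square $-1$. The involution preserves the orientations of the core and of the cocore, which gives the homological statement.

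In general it suffices to join any two admissible slopes by a path in the Farey graph whose vertices are admissible and alternate in parity. Start with any path. The neighbors of an even slope are all odd and form a bi-infinite path, so we can go around each inadmissible vertex. If two consecutive vertices $a,a'$ are now both odd, then $a+a'$ and $a-a'$ are even slopes at distance two, each adjacent to $a$ and $a'$. By Lemma~\ref{lem:slopes} one of them is admissible, and we insert it between $a$ and $a'$.
\end{proof}

\subsection{Births and bands}
We use two further cobordisms. For both, the quotient is a product and only the branch set changes.

\begin{lem}\label{lem:birthband}
Let $X$ be a real spin $3$-manifold with quotient $(N,B)$.
\begin{enumerate}
\item[(i)] The birth of an unknot in a ball in $N\setminus B$ is covered by a real spin cobordism $W$ consisting of one $1$-handle, and $\chi^-(W,X)=-1$.
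\item[(ii)] Suppose $N=S^3$, and choose a band joining two components of $B$. After possibly adding a half twist to the band, the band move is covered by a real spin cobordism $W$ consisting of one $2$-handle, and $\chi^-(W,X)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases the handle is the double cover of a $4$-ball branched along a standard disk, and $\tau$ reverses the orientation of its core. This gives the values of $\chi^-$.

In (i) the feet of the handle are the two lifts of the ball. Identify the spin structures over one foot arbitrarily, and over the other foot so that the lifts of $\tau$ match. This is consistent because the lifts on $X$ and on the handle both have square $-1$.

In (ii) the handle is attached along the preimage of the core of the band, and a half twist in the band changes its framing by one. The spin structure extends for one parity of the framing. As before, the extension is unique and therefore real.
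\end{proof}

\section{Preliminaries on real Floer homotopy types}

\subsection{Local equivalence and cobordism maps}
We follow \cite{KMT21,KMT24}; see also \cite[Section 3]{MPT25}. Let $G=\langle j\rangle\subset\Pin(2)$ and $H=\{\pm1\}$. Let $\wt\R$ and $\C_+$ be the representations on which $j$ acts by $-1$ and by $i$. The objects of the theory are pointed finite $G$-complexes whose $H$-fixed set is a sphere $(\wt\R^s)^+$ up to $G$-homotopy and which are free elsewhere, formally desuspended by an integer multiple of $\wt\R$ and a rational multiple of $\C_+$. A stable $G$-map is \emph{local} if it is a $G$-homotopy equivalence on $H$-fixed sets. Two objects are \emph{locally equivalent} if there are local maps both ways. The classes form the group $\LE$ under smash product.

For $r\in\Q$ let $r\sph\in\LE$ be the class of the formal sphere $\Sigma^{r\C_+}S^0$. As a real representation of $G$, the quaternions $\mathbb H$ are isomorphic to $\C_+^2$. This identification defines the restriction of $SWF(Y,\mathfrak s)$ to $G$.

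In what follows, a \emph{real rational homology sphere} is a real spin rational homology $3$-sphere $X$ with nonempty fixed set. Its real Floer homotopy type $SWF_R(X)$ is the $I$-fixed part of the Conley index that defines $SWF(X)$, desuspended by the $I$-fixed part of the negative eigenspaces and by $\frac12n(X,g)\,\C_+$. Here $n(X,g)$ is Manolescu's correction term. We write $SWF_R(Y,J)$ for $SWF_R(\Sigma_2(Y,J))$. We use the following facts.

\begin{enumerate}
\item[(F1)] \cite[Section 3]{KMT21} Let $W$ be a connected real spin cobordism between real rational homology spheres $X_0$ and $X_1$, with $b_1(W)=0$. Put $b=b^+(W)-b^+(W/\tau)$. There is a stable $G$-map
\[
\Sigma^{-\frac{\sigma(W)}{16}\C_+}SWF_R(X_0)\longrightarrow\Sigma^{b\wt\R}SWF_R(X_1),
\]
which is local if $b=0$.
\item[(F2)] \cite{KMT24} The class $[SWF_R(K)]_{\loc}$ is additive under connected sum of knots.
\item[(F3)] \cite{KMT21} For a two-bridge knot $K$ we have $[SWF_R(K)]_{\loc}=-\frac{\sigma(K)}{16}\sph$. In particular, the two trefoils have classes $\pm\frac18\sph$.
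\end{enumerate}

\begin{defn}
A cobordism $W$ as in (F1) is \emph{anti-acyclic} if $H_2^-(W)=0$.
\end{defn}

\begin{prop}\label{prop:acyclic}
If $W$ is an anti-acyclic cobordism from $X_0$ to $X_1$, then
\[
[SWF_R(X_1)]_{\loc}=[SWF_R(X_0)]_{\loc}-\tfrac1{16}\sigma(W/\tau)\,\sph .
\]
\end{prop}

\begin{proof}
The transfer identifies $H_2(W/\tau;\Q)$ with $H_2(W;\Q)$ and doubles the intersection form. Hence $\sigma(W)=\sigma(W/\tau)$, and $b=0$ for both orientations of $W$. Apply (F1) to $W$, and to $-W$ regarded as a cobordism from $X_1$ to $X_0$.
\end{proof}

\subsection{The unknot in a rational homology sphere}
Let $(Y,\mathfrak s)$ be a spin rational homology sphere and let $U$ be an unknot in a ball of $Y$. Consider the double cover branched along $U$ that is trivial outside the ball. It is $Y\mathbin{\#}Y$, with the involution exchanging the summands. The spin structure $\mathfrak s\mathbin{\#}\mathfrak s$ makes it a real rational homology sphere. When $Y$ is a $\Z_2$-homology sphere, this is $\Sigma_2(Y,U)$.

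\begin{lem}\label{lem:unknot}
We have $[SWF_R(Y\mathbin{\#}Y,\mathfrak s\mathbin{\#}\mathfrak s)]_{\loc}=[SWF(Y,\mathfrak s)]_{\loc}$.
\end{lem}

\begin{proof}
Let $Y'$ be a second copy of $Y$, with the same metric $g$. The exchange of the components of $Y\sqcup Y'$ has a lift with square $-1$. By Lemma~\ref{lem:birthband}(i), the birth of $U$ is covered by a real spin cobordism $W$ from $Y\sqcup Y'$ to $Y\mathbin{\#}Y$. It has $b_1(W)=b_2(W)=0$.

The relative Bauer--Furuta construction \cite{Man03,Kha15} allows disconnected boundary. It gives a map
\[
SWF(Y)\wedge SWF(Y')\longrightarrow SWF(Y\mathbin{\#}Y)
\]
whose restriction to configurations with zero spinor is induced by a linear isomorphism. For an invariant metric, the double Coulomb slice of \cite{Kha15}, the spectral projections and the Seiberg--Witten map are invariant under $I$ and $j$. We may therefore take invariant approximations and index pairs, and pass to $I$-fixed points as in (F1). The resulting $G$-map is local, because an equivariant linear isomorphism restricts to an isomorphism of fixed subspaces.

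It remains to identify the source. The map $I$ restricts to an isometry $c$ from the Coulomb slice of $Y$ to that of $Y'$, commuting with $j$ and with the approximate flows. If $(N,L)$ is an index pair for $Y$, use $(cN,cL)$ for $Y'$. Then $I(x,y)=(c^{-1}y,cx)$, so $x\mapsto(x,cx)$ identifies $N/L$ with the $I$-fixed set of the smash product, $G$-equivariantly. The same holds for the negative eigenspaces. Finally, the correction $\frac12(n(Y,g)+n(Y',g))\,\C_+=n(Y,g)\,\C_+$ is the restriction of the correction $\frac12n(Y,g)\,\mathbb H$ in the definition of $SWF(Y,\mathfrak s)$.

Thus there is a local map $SWF(Y,\mathfrak s)\to SWF_R(Y\mathbin{\#}Y)$. The cobordism $-W$ gives one in the other direction.
\end{proof}

\section{From homology spheres to knots}

\subsection{The cobordism}\label{sec:cobordism}
Let $Y$ be obtained by surgery on $L=L_1\cup\dots\cup L_n\subset S^3$ with coefficients $q_i/p_i$, where each $p_i$ is a positive multiple of $4$. Write $V_i\subset S^3$ for a tubular neighborhood of $L_i$, and $V_i'\subset Y$ for the solid torus that replaces it. Let $C_i\subset\operatorname{int}V_i$ be the $(p_i,q_i)$-cable of $L_i$. We use the following classical fact \cite[Lemma 7.2]{Gor83}.

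\begin{enumerate}
\item[(F4)] Surgery on $C_i$ with coefficient $p_iq_i$ turns $V_i$ into $V_i'\mathbin{\#}Z_i$, relative to the boundary. Here $Z_i$ is a lens space with fundamental group of order $p_i$, depending only on $(p_i,q_i)$.
\end{enumerate}

Let $J\subset Y$ be a knot. Isotope it off the $V_i'$, so that it may also be regarded as a knot in $S^3$. Let $\ell$ be the character of $\Sigma_2(Y,J)$, and number the components so that $\ell$ vanishes on $V_i'$ exactly for $i\leq m$. If $J$ is a small unknot, then $m=n$.

\begin{prop}\label{prop:cobordism}
Choose any $m$ disjoint bands that fuse the link $J\cup C_1\cup\dots\cup C_m\subset S^3$ into a knot. After adding a half twist to some of the bands, the resulting knot $K$ admits an anti-acyclic cobordism $W$ from $\Sigma_2(Y,J)$ to $\Sigma_2(S^3,K)$. Moreover, $\sigma(W/\tau)$ is even.
\end{prop}

\begin{proof}
We build $W$ in five steps, starting from $(Y,J)$.

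\emph{Step 1.} For $i>m$ the core of $V_i'$ is odd. The meridian of $V_i'$ is even and admissible, and the meridian of $V_i$ is at distance $p_i$ from it. The latter slope is therefore even, and admissible by Lemma~\ref{lem:slopes}. We refill along it, replacing $V_i'$ by $V_i$.

\emph{Step 2.} For each $i\leq m$, we add to the branch set an unknot $U_i$ lying in a ball in $V_i'$, using Lemma~\ref{lem:birthband}(i).

\emph{Step 3.} The longitude of $U_i$ bounds a disk in the complement of the branch set, so it is even and admissible. The lens space $Z_i$ is surgery on the unknot along a slope at distance $p_i$ from the longitude. By Lemma~\ref{lem:slopes} this slope is also even and admissible, and we refill along it. Now $V_i'$ has become $V_i'\mathbin{\#}Z_i$, which is disjoint from the branch set. The character $\ell$ vanishes on the boundary of this piece. It is nontrivial on the piece itself, since the old meridian of $U_i$ is odd.

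\emph{Step 4.} By (F4), $V_i'\mathbin{\#}Z_i$ is an integral surgery on $C_i\subset V_i$. Let $c_i$ be the dual knot. The first homology of the piece is generated by a longitude on $\partial V_i$ and the meridian $\mu_i$ of $C_i$. The longitude is even, so $\mu_i$ must be odd. As $\mu_i$ is a longitude of $c_i$, the knot $c_i$ is odd, and we may refill along $\mu_i$ using a single handle. This restores $V_i$, with $C_i$ as branch set. Having done this for all $i\leq m$, we arrive at $S^3$ with branch link $J\cup C_1\cup\dots\cup C_m$.

\emph{Step 5.} We attach the $m$ bands one at a time, using Lemma~\ref{lem:birthband}(ii). A half twist in a band does not affect which components it fuses.

The union $W$ of these cobordisms is a connected real spin cobordism between $\Z_2$-homology spheres. Turned upside down, it is built on $\Sigma_2(S^3,K)$ with $2$- and $3$-handles only, so $b_1(W)=0$. It follows that
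\[
H_3(W;\Q)\cong H^1(W,\partial W;\Q)\cong H^0(\partial W;\Q)/H^0(W;\Q).
\]
The involution acts trivially on this group, since it preserves both boundary components. Therefore $\dim H_2^-(W)=\chi^-(W)$. The incoming boundary has $\chi^-=0$. Steps 1, 3 and 4 contribute nothing to $\chi^-$, by Proposition~\ref{prop:refill}. Steps 2 and 5 contribute $-m$ and $m$. Hence $H_2^-(W)=0$.

The quotient $W/\tau$ is a cobordism from $Y$ to $S^3$ consisting of the $2$-handles of Steps 1, 3 and 4. Its intersection form is nondegenerate, of rank equal to the number of handles. Each refilling uses an even number of handles in Step 1, an odd number in Step 3, and one in Step 4. So the rank is even, and so is the signature.
\end{proof}

\subsection{Realization by knots}

\begin{thm}\label{thm:general}
Let $Y$ be weakly $4$-congruent to $S^3$, and let $J$ be a knot in $Y$. Then there is a knot $K$ in $S^3$ with $[SWF_R(K)]_{\loc}=[SWF_R(Y,J)]_{\loc}$.
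\end{thm}

\begin{proof}
By Propositions~\ref{prop:cobordism} and~\ref{prop:acyclic}, there is a knot in $S^3$ whose class differs from $[SWF_R(Y,J)]_{\loc}$ by an integer multiple of $\frac18\sph$. By (F2) and (F3), connected sum with trefoils removes the difference.
\end{proof}

\begin{lem}\label{lem:graph}
A graph manifold $Y$ that is a $\Z_2$-homology sphere is weakly $4$-congruent to $S^3$.
\end{lem}

\begin{proof}
Call a Dehn surgery \emph{allowed} if its slope is at distance divisible by $4$ from the meridian. The inverse of an allowed surgery is allowed, and allowed surgeries preserve $\Z_2$-homology. In a sequence of surgeries, each knot can be isotoped off the earlier surgery solid tori. So it suffices to reduce $Y$ to $S^3$ by a sequence of allowed surgeries.

Since $Y$ is a rational homology sphere, it bounds a plumbing of disk bundles over spheres along a weighted forest \cite{Neu81}. The determinant of the forest is odd. We regard the forest as a surgery diagram and induct on the number of vertices. Changing a weight by a multiple of $4$ is an allowed surgery.

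Let $v$ be a vertex of valence at most one, with weight $e_v$. If $e_v$ is odd, change it to $\pm1$ and blow down. If $e_v$ is even, then $v$ has a neighbor, because the determinant is odd. If $e_v\equiv0\pmod4$, change it to $0$ and cancel $v$ against its neighbor. In both cases the result is a smaller forest.

We may thus assume that there are no isolated vertices and that all leaves have weight $2$ modulo $4$. No two leaves have a common neighbor, since their rows in the linking matrix would agree modulo $2$. Let $v$ be an end of a longest path, and let $w$ be its neighbor. Then $w$ has valence at most two. A slam dunk removes $v$ and gives $w$ the coefficient $(e_ve_w-1)/e_v$. The distance from this slope to $1/2$ is
\[
|2(e_ve_w-1)-e_v|\equiv0\pmod 4 .
\]
Change the coefficient to $1/2$ and remove $w$ by a Rolfsen twist. This only changes the weight of the remaining neighbor of $w$, if there is one. We again obtain a smaller forest with integer weights.
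\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} to a small unknot in $Y$ and use Lemma~\ref{lem:unknot}. The last assertion is Lemma~\ref{lem:graph}.
\end{proof}

\subsection{The cabling formula}

\begin{proof}[Proof of Theorem~\ref{thm:cable}]
Apply Proposition~\ref{prop:cobordism} with $L=K$, with $J$ a small unknot, and with a trivial band. With or without a half twist, the fused knot is $K_{p,q}$. By Proposition~\ref{prop:acyclic} and Lemma~\ref{lem:unknot},
\begin{equation}\label{eq:cable}
[SWF_R(K_{p,q})]_{\loc}=[SWF(S^3_{q/p}(K))]_{\loc}-\tfrac1{16}\sigma(W/\tau)\,\sph .
\end{equation}
The quotient $W/\tau$ has two parts. The first consists of the handles of Step 3, which are attached in a ball and can be chosen to depend only on $(p,q)$. The second is the trace of $pq$-surgery on $K_{p,q}$ with reversed orientation, and has signature $-\operatorname{sign}(pq)$. So $\sigma(W/\tau)$ does not depend on $K$. Subtracting \eqref{eq:cable} for the unknot proves the formula. For $q=\pm1$ we have $T_{p,q}=U$ and $S^3_{q/p}(U)=S^3$.
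\end{proof}

\begin{rem}
If $p\equiv2\pmod4$, the slope needed in Step 3 is even but not admissible, so this proof does not apply.
\end{rem}

\subsection{Realization by links}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Start from the real rational homology sphere $Y\mathbin{\#}Y$ of Lemma~\ref{lem:unknot}, with quotient $(Y,U)$. Outside the ball containing $U$, choose a framed link in $Y$ on which surgery gives $S^3$. Its components are even. Add a $(+1)$-framed meridian of $U$, and slide each of the other components over it once, along bands disjoint from $U$. Surgery on the new link still gives $S^3$, and all its components are odd.

Refill along each framing curve. This gives a link $\Lambda\subset S^3$, a real spin structure $\mathfrak t$ on $\Sigma_2(\Lambda)$, and a real spin $2$-handle cobordism $W$ from $Y\mathbin{\#}Y$ to $\Sigma_2(\Lambda)$. By Proposition~\ref{prop:refill},
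\[
H_*^-(\Sigma_2(\Lambda))\cong H_*^-(W)\cong H_*^-(Y\mathbin{\#}Y)=0 .
\]
The invariant part of $H_1(\Sigma_2(\Lambda);\Q)$ is $H_1(S^3;\Q)=0$, so $\Lambda$ has nonzero determinant. Also $b_1(W)=0$. Thus $W$ is anti-acyclic, and we conclude by Proposition~\ref{prop:acyclic} and Lemma~\ref{lem:unknot}.
\end{proof}

\section{Topologically slice knots}

To prove Theorem~\ref{thm:top}, we modify the knot of Proposition~\ref{prop:cobordism} so as to kill its Alexander module without changing its class in $\LE$.

\subsection{Changing the Alexander module}
A \emph{surgery description} of a knot $K\subset S^3$ consists of an unknot $O\subset S^3$ and an integrally framed link $\gamma=\gamma_1\cup\dots\cup\gamma_r$ in its complement, such that $\lk(\gamma_i,O)=0$ for all $i$ and surgery on $\gamma$ turns $(S^3,O)$ into $(S^3,K)$. Choose lifts $\wt\gamma_i$ to the infinite cyclic cover of $S^3\setminus O$, and set
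\[
A_{ik}(t)=\sum_{a\in\Z}\lk(\wt\gamma_i,t^a\wt\gamma_k)\,t^a,
\]
where the self-linking of $\wt\gamma_i$ is given by the lifted framing. Then $A(t)^T=A(t^{-1})$, and $A(1)$ is the linking matrix of $\gamma$. The matrix $A(t)$ presents the Alexander module of $K$ \cite[Section 7C]{Rol76}. Let $E_{ik}$ denote the matrix units.

\begin{lem}\label{lem:drag}
Let $K$ have a surgery description with matrix $A(t)$. For any indices $i,k$, any $a\in\Z$ and any sign $\varepsilon$, there is a knot $K'$ with $[SWF_R(K')]_{\loc}=[SWF_R(K)]_{\loc}$ that has a surgery description with matrix
\[
A(t)+\varepsilon(t^{a+8}-t^a)E_{ik}+\varepsilon(t^{-a-8}-t^{-a})E_{ki}.
\]
\end{lem}

\begin{proof}
Push a finger of $\gamma_i$ along an arc in the complement of $O\cup\gamma$, and clasp its tip with $\gamma_k$. This is a single crossing change. It adds $\pm(t^aE_{ik}+t^{-a}E_{ki})$ to the matrix, where the sign is that of the clasp and $a$ is determined by the winding of the arc about $O$. Both signs and all values of $a$ occur. If $i=k$, keeping the framing fixed also contributes a constant, which will cancel below.

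Insert two parallel fingers with exponent $a$, the first with sign $\varepsilon$ and the second with sign $-\varepsilon$. The two clasps cancel, so this is an isotopy of $\gamma$ in $S^3\setminus O$. By a further isotopy, make the first finger run alongside $O$ on two short segments, once in each direction. On the first segment, insert four right-handed full twists in the three strands formed by $O$ and the finger, using $O$ as the axis. On the second, insert four left-handed full twists. The unknot $O$ is not moved. Let $\gamma'$ be the new framed link.

If we forget $O$, we have only inserted cancelling twists in one finger. So $\gamma'$ is isotopic to $\gamma$ as a framed link in $S^3$, and $(O,\gamma')$ is a surgery description of a knot $K'\subset S^3$. In $S^3\setminus O$, the link $\gamma'$ is still obtained from $\gamma$ by two clasping fingers. The first of them now winds eight more times about $O$. After exchanging right and left if necessary, its exponent is $a+8$. Hence $\gamma'$ has the required matrix.

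The twists are $\mp1/4$-surgeries on two circles $x_1,x_2$, each surrounding the three strands. These circles have linking number zero with each other and with each component of $\gamma$, and linking number $\pm1$ with $O$. Thus, after surgery on $\gamma$, they form an algebraically split link of odd knots in $(S^3,K)$, with the same Seifert framings as before. Surgery on this link with coefficients $\mp1/4$ gives $(S^3,K')$. For each $x_h$, the slopes
\[
1/0,\qquad 0/1,\qquad \mp1/4
\]
are even, odd and even. They are admissible by Lemma~\ref{lem:slopes}, and consecutive ones are at distance one. Proposition~\ref{prop:refill} gives an anti-acyclic cobordism from $\Sigma_2(S^3,K)$ to $\Sigma_2(S^3,K')$ whose quotient has intersection form
\[
\begin{pmatrix}0&1\\1&4\end{pmatrix}\oplus\begin{pmatrix}0&1\\1&-4\end{pmatrix}.
\]
The signature is zero, so Proposition~\ref{prop:acyclic} finishes the proof.
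\end{proof}

\begin{prop}\label{prop:alex}
Suppose $K$ has a surgery description with $A(t)\equiv A(1)$ modulo $t^8-1$. Then there is a knot $K'$ with Alexander polynomial one such that $[SWF_R(K')]_{\loc}=[SWF_R(K)]_{\loc}$.
\end{prop}

\begin{proof}
The moves of Lemma~\ref{lem:drag} preserve both $A(1)$ and the congruence. The moves with $i\neq k$ clear the off-diagonal entries of $A(t)-A(1)$. A diagonal entry of $A(t)-A(1)$ is a symmetric Laurent polynomial, and the moves with $i=k$ reduce it to the form $c_0+\sum_{a=1}^4c_a(t^a+t^{-a})$. Such a polynomial is divisible by $t^8-1$ only if it is zero. We therefore reach a knot with constant matrix $A(1)$, whose determinant is $\pm1$.
\end{proof}

\subsection{Boundary links}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $L$ be the boundary link. Write its coefficients as $q_i/p_i$, where $q_i=\pm1$ and $p_i$ is a positive multiple of $8$.

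Choose disjoint Seifert surfaces for the components of $L$, and present them as disks with bands. The same abstract surface has an embedding whose boundary is an unlink $L^0$. The two embeddings differ by crossing changes between bands and full twists in bands. These are effected by $\pm1$-surgeries on circles surrounding one or two bands. So there is an integrally framed link $\gamma\subset S^3\setminus L^0$, each component of which has linking number zero with each $L^0_i$, such that surgery on $\gamma$ turns $(S^3,L^0)$ into $(S^3,L)$. This surgery preserves the preferred longitudes of the link. It therefore carries the $(p_i,q_i)$-cable $C_i^0$ of $L_i^0$ to $C_i$.

The cables $C^0_i$, together with a small unknot $J$, form an unlink. Fuse them by trivial bands disjoint from $\gamma$. However the bands are twisted, the result is an unknot $O$. We use the images of these bands in Proposition~\ref{prop:cobordism} and obtain a knot $K$, for which $(O,\gamma)$ is a surgery description.

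We first compute the class of $K$. Applying (F4) to the unknot shows that $Z_i=S^3_{p_iq_i}(U)$. So Step 3 can be done with one $p_iq_i$-framed handle on each $U_i$, and contributes $\sum_i q_i$ to the signature of $W/\tau$. The cables $C_i$ have pairwise linking number zero, so Step 4 contributes $-\sum_i q_i$. By Proposition~\ref{prop:acyclic} and Lemma~\ref{lem:unknot},
\[
[SWF_R(K)]_{\loc}=[SWF(Y)]_{\loc}.
\]

It remains to check the hypothesis of Proposition~\ref{prop:alex}. Take the union of thin neighborhoods of the $L_i^0$, a small ball containing $J$, and neighborhoods of the bands. This is a handlebody that contains $O$ and misses $\gamma$. Let $E$ be its exterior. The group $H_1(E)$ is freely generated by the meridians of the $L_i^0$. Hence each $\gamma_k$ is null-homologous in $E$, and bounds a surface $S_k\subset E$.

The meridian of $L_i^0$ has linking number $\pm p_i\equiv0\pmod8$ with $O$. So in the $8$-fold cyclic cover of $S^3$ branched along $O$, which is again $S^3$, the preimage of $E$ consists of eight disjoint copies of $E$. Choose the lifts of all the $\gamma_k$ in the same copy. The lifts of the $S_k$ show that linking numbers and framings within this copy are those of $\gamma$, and that curves in different copies have linking number zero. These linking numbers are the coefficients of $A(t)$ modulo $t^8-1$. Hence $A(t)\equiv A(1)$ modulo $t^8-1$, and Proposition~\ref{prop:alex} gives the required knot. It is topologically slice by Freedman's theorem \cite[Theorem 11.7B]{FQ90}.
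\end{proof}

\section{Proof of the applications}

\subsection{The real Fr{\o}yshov invariant}
Write $H^*(BH;\F_2)=\F_2[u]$, with $u$ of degree one. The invariant $\delta_R$ of \cite{KMT24} is half the lowest degree of a class in reduced $H$-equivariant Borel cohomology that is not $u$-torsion. Thus $\delta_R(r\sph)=r$. The ordinary Fr{\o}yshov invariant $\delta(Y)$ is defined in the same way from $S^1$-equivariant cohomology, which is a module over $H^*(BS^1;\F_2)=\F_2[u^2]$.

\begin{proof}[Proof of Corollary~\ref{cor:V0}]
For an $S^1$-space $X$, the $H$-Borel construction is a circle bundle over the $S^1$-Borel construction, and $u$ restricts to the generator of $H^1(S^1/H;\F_2)$ on each fiber. By the Leray--Hirsch theorem,
\[
\wt H^*_H(X;\F_2)\cong\wt H^*_{S^1}(X;\F_2)\otimes_{\F_2[u^2]}\F_2[u].
\]
The lowest non-torsion degrees therefore agree, so $\delta_R([SWF(Y)]_{\loc})=\delta(Y)$. We have $\delta(Y)=d(Y)/2$, where $d$ is the Heegaard Floer correction term. This follows from the isomorphisms of \cite{LM18,KLT20} and the comparison of absolute gradings in \cite{CG13,Ram18}. Finally, $d(S^3_{1/p}(K))=-2V_0(K)$ for all $p>0$ by \cite[Proposition 1.6]{NW15}. Now apply Theorem~\ref{thm:cable}.
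\end{proof}

\subsection{Stabilizing numbers}
We use the following properties of $\kappa_R$ from \cite{KMT21}. It is defined on $\LE$, it does not decrease along local maps, and $\kappa_R(r\sph)=r$. Moreover, if $S$ is a null-homologous concordance from $K$ to $U$ in a twice-punctured $X=\#^n(S^2\times S^2)$, then
\[
\kappa_R(K)-\tfrac1{16}\sigma(\Sigma_2(S))\leq b^+(\Sigma_2(S))-b^+(X)
\]
by \cite[Theorem 1.3]{KMT21}. When $\sigma(K)=0$, the cover has signature zero and $b^+(\Sigma_2(S))=2n$. So $\kappa_R(K)\leq\mathrm{sn}(K)$ for such knots.

\begin{proof}[Proof of Corollary~\ref{cor:sn}]
The Brieskorn sphere $\Sigma(2,3,47)$ is $(-1/8)$-surgery on the left-handed trefoil. Let $K$ be a knot with Alexander polynomial one realizing its class, as in Theorem~\ref{thm:top}. All multiples of $K$ are topologically slice, so they have $\sigma=0$ and $\mathrm{sn}^{\mathrm{Top}}=0$.

Manolescu \cite[Section 5]{Man14} showed that $SWF(\Sigma(2,3,12n-1))$ is the wedge of the unreduced suspension $\wt P$ of $\Pin(2)$ with free cells. Hence $[SWF_R(K)]_{\loc}=[\wt P]_{\loc}$. The space $\wt P\wedge\wt P$ is the unreduced suspension of the join $\Pin(2)*\Pin(2)$, which is path connected. The unit circle of $\C_+$ is a free $G$-complex of dimension one, so it maps equivariantly to this join. Suspending gives a local map $(\C_+)^+\to\wt P\wedge\wt P$. Taking the $m$th smash power and using (F2), we obtain
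\[
m=\kappa_R(m\sph)\leq\kappa_R(2mK)\leq\mathrm{sn}(2mK).\qedhere
\]
\end{proof}

\end{document}
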